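\documentclass[oneside]{article}
\usepackage[a4paper, total={6in, 8.6in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,hyperref}
\newcommand{\e}{\varepsilon}
\newcommand{\mf}{\mathcal F}
\newcommand{\mg}{\mathcal G}
\newcommand{\mm}{\mathcal M}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{assumption}{Assumption}

\begin{document}\sloppy
\title{Optimal error estimates for homogenised rugosity\\ in nonlinear models of nematic liquid crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A wall with corrugations of size $\e$ acts on a nematic like a smooth wall with an effective surface energy. We prove that this replacement changes stable minimisers by $O(\e)$ in $L^2$, and that this rate is optimal. The result covers nonconvex and constrained energies on curved domains, in any dimension, when the limiting minimisers are regular near the wall. We verify that regularity for the three-dimensional Landau-de Gennes and Oseen-Frank models with unequal elastic constants. Optimal bounds are also given for general Lipschitz rugosity and for degenerate minimisers.
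\end{abstract}

\section{Introduction}

A nematic liquid crystal is aligned to a large extent by the walls of its container, and a wall can be engineered through its shape as well as its chemistry. When it carries corrugations whose amplitude and wavelength are both of a small order $\e$, one would like to replace it by a smooth wall with an effective anchoring energy. Real textures have a finite size, so it matters how large the resulting error is.

Ceuca, Taylor and Zarnescu \cite{CTZ} identified the effective energy, by $\Gamma$-convergence, for a broad class of nonlinear models. Their error estimate concerns one linear model, a paranematic in a two-dimensional slab with a periodic $C^2$ wall, and reads
\begin{equation}\label{old}
\|Q_\e-Q_0\|_{L^2(\Omega_\e)}\le C_\alpha\e^\alpha\qquad\text{for every }\alpha<1 .
\end{equation}
They ask whether such estimates hold for nonlinear models, in higher dimensions and in less special geometries. We answer this question, and reach the exponent $\alpha=1$.

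For linear Robin problems, $H^1$ estimates of order $\e^{1/2}$ and boundary layer corrections are classical \cite{FHL,CFP}; see \cite{BCFP} for estimates in operator norm. Arrieta and Bruschi \cite{AB} proved convergence for semilinear equations with nonlinear boundary conditions. Borisov and Suleimanov \cite{BS} obtained $H^1$ and $L^2$ estimates for semilinear systems with Dirichlet or Neumann conditions. We know of no earlier rate for this problem for quasilinear systems or for constrained maps.

\subsection{Models of liquid crystals}\label{models}

\subsubsection{Landau-de Gennes}
Here $N\in\{2,3\}$, the unknown is a traceless symmetric $N\times N$ matrix $Q$, and the energy density is $F_{el}(\nabla Q)+F_b(Q)$. We allow any positive definite quadratic form $F_{el}$, and any polynomial $F_b$ of degree at most six with $F_b\ge c|Q|^2-C$, $c>0$. The surface density $w(x,\nu,Q)\ge0$ is a polynomial in $Q$ of degree at most four, with smooth coefficients.

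\subsubsection{Oseen-Frank}
Here $N=3$, the unknown is a unit vector field $n$, and the density is $F_2(\nabla n,n)+F_1(n)\cdot\nabla n+F_b(n,x)$, where
\[
F_2=K_1(\nabla\cdot n)^2+K_2(n\cdot\nabla\times n)^2+K_3|n\times\nabla\times n|^2+K_{24}\big(\operatorname{Tr}((\nabla n)^2)-(\nabla\cdot n)^2\big).
\]
The constants are arbitrary subject to the coercivity $F_2\ge c|\nabla n|^2$. The smooth terms $F_1,F_b$ account for chirality and applied fields. The surface density is any smooth function.

\subsection{Outline of the paper and main results}

\subsubsection{Summary of Section \ref{general}}
For maps in $W^{1,p}$ with values in a finite dimensional Euclidean space $V$, we compare
\begin{align*}
\mf_\e(u)&=\int_{\Omega_\e}F(\nabla u,u,x)\,dx+\int_{\Gamma_\e}w(P_\Gamma x,\nu_\e,u)\,dS,\\
\mf_0(u)&=\int_{\Omega}F(\nabla u,u,x)\,dx+\int_{\Gamma}w_h(x,u)\,dS,
\end{align*}
where $w_h$ is the effective density of \cite{CTZ}. Let $\mm$ be the set of minimisers of $\mf_0$. The rugosity is measured by a geometric quantity $\eta_\e$ (Definition \ref{defeta}). It always tends to zero, and it is $O(\e)$ for periodic and locally periodic walls.

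\begin{theorem}\label{rate}
Let $N\ge2$, $1<p<\infty$, and let Assumptions \ref{A1}--\ref{A4} hold. Let $1\le s<\infty$ with $s(N-p)\le Np$. Suppose that for some $c>0$ and $\kappa\ge2$,
\begin{equation}\label{growth}
\mf_0(u)-\min\mf_0\ge c\min\{1,\dist_{L^s}(u,\mm)^\kappa\}\qquad\text{for all }u .
\end{equation}
Then, for small $\e$, every minimiser $u_\e$ of $\mf_\e$ satisfies
\begin{equation}\label{mainrate}
\inf_{u_0\in\mm}\|u_\e-u_0\|_{L^s(\Omega\cap\Omega_\e)}\le C\eta_\e^{1/(\kappa-1)} .
\end{equation}
In particular, in the stable case $\kappa=2$, the error for a locally periodic wall is $O(\e)$.
\end{theorem}

The theorem follows from an estimate that needs no stability hypothesis, Theorem \ref{shadow}. In a thin collar of the wall we replace $u_\e$ by a solution of the homogenised equations, and show that the two differ by $O(\eta_\e)$. This step combines duality, Luckhaus's interpolation \cite{Lu}, the excess decay method of regularity theory \cite{Gi}, and an iteration stopped at the microscopic scale as in Avellaneda and Lin \cite{AL}. We then exchange the interiors of $u_\e$ and $u_0$. Their interior energies cancel exactly, so no linearisation at a defect is needed.

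\subsubsection{Summary of Section \ref{apps}}
For the two models above we verify the regularity required by Assumption \ref{A4}.

\begin{theorem}\label{lc}
Let Assumption \ref{A1} hold and let $w_h$ be smooth.
\begin{enumerate}
\item In the Landau-de Gennes model, \eqref{mainrate} always holds for some $\kappa$, with any $s\le6$ if $N=3$ and any $s<\infty$ if $N=2$. One may take $\kappa=2$ if the second variation is positive definite on $\mm$, or more generally if $\mm$ is a manifold whose tangent spaces are the kernels of the second variation.
\item In the Oseen-Frank model, the minimisers of $\mf_0$ are smooth in a common neighbourhood of $\Gamma$. If \eqref{growth} holds with $s=2$ among unit vector fields, then so does \eqref{mainrate}. Interior defects are allowed.
\end{enumerate}
\end{theorem}

The slab energy of \cite{CTZ} is quadratic and strictly convex. Thus \eqref{old} improves to
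\[
\|Q_\e-Q_0\|_{L^s(\Omega_\e)}\le C_s\,\e\qquad\text{for every }s<\infty,
\]
and the profile need only be Lipschitz.

\subsubsection{Summary of Section \ref{sharp}}
We show that the rate $\e$ is attained in that slab, that the exponent $1/(\kappa-1)$ is optimal for every even $\kappa$, and that \eqref{mainrate} is false for $s=\infty$.

\section{Error estimates in the general case}\label{general}

\subsection{Technical assumptions and statement of the main result}

\subsubsection{Geometric assumptions}

\begin{assumption}\label{A1}
$\Omega$ is a smooth bounded domain in $\R^N$, or a periodic slab $\mathbb T^{N-1}\times(0,R)$. Its boundary $\Gamma$ has outer normal $\nu$ and nearest point projection $P_\Gamma$, and $d=\dist(\cdot,\Gamma)$. The domain $\Omega_\e$ is bounded by $\Gamma_\e=\{x+\varphi_\e(x)\nu(x):x\in\Gamma\}$, where
\[
\|\varphi_\e\|_\infty\le M\e,\qquad\|\nabla_\Gamma\varphi_\e\|_\infty\le M,
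\]
and $\nu-\nabla_\Gamma\varphi_\e$ generates a Young measure $(\mu_x)_{x\in\Gamma}$.
\end{assumption}

We regard the normal $\nu_\e$ and the surface element $\gamma_\e$ of $\Gamma_\e$ as functions on $\Gamma$. For a continuous function $\Theta$ on $\Gamma\times\mathbb S^{N-1}$, put
\[
\Theta_\e(x)=\gamma_\e(x)\Theta(x,\nu_\e(x)),\qquad
\Theta_h(x)=\int\Theta\Big(x,\frac{\omega}{|\omega|}\Big)|\omega|\,d\mu_x(\omega).
\]
With $u$ as a parameter, this defines $w_\e(x,u)$ and $w_h(x,u)$. Since $\gamma_\e\nu_\e=\nu-\nabla_\Gamma\varphi_\e+O(\e)$ \cite[Appendix A]{CTZ}, we have $\Theta_\e\to\Theta_h$ weakly-$*$ in $L^\infty(\Gamma)$.

\begin{definition}\label{defeta}
We set
\[
\eta_\e=M\e+\sup\Big\{\int_\Gamma(\Theta_\e-\Theta_h)\psi\,dS:\ \|\Theta\|_{C^1}\le1,\ \|\psi\|_{W^{1,1}(\Gamma)}\le1\Big\}.
\]
\end{definition}

The embeddings $C^1\subset C^0$ and $W^{1,1}\subset L^1$ are compact, so $\eta_\e\to0$.

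\begin{example}[Locally periodic walls]\label{periodic}
In a chart of $\Gamma$, let $\varphi_\e(x)=\e\zeta(x)\varphi(x/\e)$, with $\varphi$ periodic and Lipschitz and $\zeta$ smooth and compactly supported. Then $\Theta_\e(x)=b(x,x/\e)+O(\e)$, where $b$ is bounded, Lipschitz in $x$, and periodic in its second variable with mean $\Theta_h(x)$. The $L^1$ Poincar\'e inequality on each period cell gives $\eta_\e\le C\e$. Also $w_h$ is smooth if $w$ is. The same holds for finite sums of such profiles with disjoint supports, and for periodic walls of a slab.
\end{example}

\subsubsection{Functional assumptions}

\begin{assumption}\label{A2}
$F(\xi,u,x)\in[0,\infty]$ is Borel, lower semicontinuous in $(\xi,u)$ and convex in $\xi$. For some Borel function $W:V\to[0,\infty]$ with $W(u)\ge|u|^p$,
\begin{equation}\label{twosided}
C^{-1}\big(|\xi|^p+W(u)\big)-C\le F(\xi,u,x)\le C\big(|\xi|^p+W(u)+1\big).
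\end{equation}
There is a nonempty open set $O\subset V$ such that, for $u\in O$ and $x$ in a neighbourhood of $\Gamma$, $F$ is finite and smooth, $F_{\xi\xi}$ is positive definite, and $|F_u|\le C(1+|\xi|^p)$ locally uniformly in $(u,x)$.
\end{assumption}

\begin{assumption}\label{A3}
$w$ and $w_h$ are smooth, and $0\le w\le C(1+|u|^q)$ for some $q\in[p,\infty)$ with $q(N-p)\le(N-1)p$.
\end{assumption}

The critical trace exponent is allowed. Minimisers of $\mf_\e$ and $\mf_0$ exist, since the interior term is weakly lower semicontinuous \cite{Io} and Fatou's lemma applies to the surface term. For the same reason $\mm$ is compact in $L^1$.

\begin{assumption}\label{A4}
There is $d_0>0$ such that, on $\overline\Omega\cap\{d\le d_0\}$, the maps in $\mm$ are uniformly bounded in $C^3$ and take values in a fixed compact set $\mathcal K\subset O$.
\end{assumption}

\begin{theorem}\label{shadow}
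Let Assumptions \ref{A1}--\ref{A4} hold, and let $s$ be as in Theorem \ref{rate}. For small $\e$ we have $|\min\mf_\e-\min\mf_0|\le C\eta_\e$. Moreover, for every minimiser $u_\e$ of $\mf_\e$ there is $\tilde u\in W^{1,p}(\Omega,V)$ such that
\begin{gather}
\|u_\e-\tilde u\|_{L^s(\Omega\cap\Omega_\e)}\le C\eta_\e,\label{S1}\\
\mf_0(\tilde u)-\min\mf_0\le C\eta_\e\big(\eta_\e+\dist_{L^1}(\tilde u,\mm)\big),\label{S2}\\
|\nabla(u_\e-\tilde u)|\le\frac{C\eta_\e}{d},\qquad|u_\e-\tilde u|\le C\eta_\e(1+|\log d|)\qquad\text{in }\Omega\cap\{d\ge C\eta_\e\}.\label{S3}
\end{gather}
\end{theorem}

Constants never depend on $\e$ or on the choice of minimisers, and $C_\lambda$ may depend in addition on $\lambda$. We freely use Schauder and $L^s$ estimates for linear systems with positive definite principal part, under Dirichlet or conormal conditions \cite{ADN,Gi}. They are applied only on smooth domains, never on $\Omega_\e$.

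\subsection{Some integral inequalities}

\subsubsection{Reduction to a fixed domain}

Write $\eta=\eta_\e$, $U_t=\Omega\cap\{d<t\}$ and $L=U_{2\eta}$. The map
\[
\Phi_\e(x)=x+\Big(1-\frac{d(x)}{2\eta}\Big)_+\varphi_\e(P_\Gamma x)\,\nu(P_\Gamma x)
\]
stretches the normal segments of $L$ by factors in $[\frac12,\frac32]$, and is uniformly bi-Lipschitz from $\Omega$ to $\Omega_\e$. From now on $u=u_\e\circ\Phi_\e$. We write $Ju=(\nabla u,u)$ and omit the variable $x$. Then $u$ minimises
\[
\mg(u)=\int_\Omega G(Ju)+\int_\Gamma w_\e(u),
\]
where $G=F$ outside $L$. In $L$ we use only two facts: $G$ satisfies \eqref{twosided}; and, for $u$ in a compact subset of $O$, $G$ is $C^1$ in $(\xi,u)$ with
\begin{equation}\label{DG}
|G_\xi|\le C(1+|\xi|^{p-1}),\qquad|G_u|\le C(1+|\xi|^p).
\end{equation}
The first bound in \eqref{DG} follows from convexity and \eqref{twosided}.

\begin{lemma}\label{surface}
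For $\psi\in W^{1,1}(L)$ we have $\big|\int_\Gamma(\Theta_\e-\Theta_h)\psi\big|\le C\|\Theta\|_{C^1}\int_L|J\psi|$.
\end{lemma}

\begin{proof}
For $0<t<2\eta$ put $\psi_t(x)=\psi(x-t\nu(x))$. Then $\|\psi-\psi_t\|_{L^1(\Gamma)}\le C\int_L|\nabla\psi|$. By Definition \ref{defeta}, the integral against $\psi_t$ is at most $\eta\|\Theta\|_{C^1}\|\psi_t\|_{W^{1,1}(\Gamma)}$ in modulus. Now average over $t$.
\end{proof}

We apply this to $\Theta(x,\nu)=\partial_u^kw(x,\nu,v(x))$, with $k\le2$ and $v$ bounded in $C^1(\Gamma)$. The next lemma is essentially the convergence of minimisers proved in \cite{CTZ}.

\begin{lemma}\label{qual}
We have $\mg(u)\le\min\mf_0+C\eta$, and $m:=\dist_{L^1}(u,\mm)\to0$ as $\e\to0$.
\end{lemma}

\begin{proof}
Comparison with an element of $\mm$, and Lemma \ref{surface} with $\psi=1$, give the first claim. Hence any sequence of minimisers with $\e\to0$ has a subsequence converging to some $u_*$, weakly in $W^{1,p}$ and strongly in $L^1(\Omega)$ and $L^1(\Gamma)$. The interior term is lower semicontinuous on each set $\{d>t\}$. The surface term converges if $w$ is multiplied by a compactly supported cutoff in $u$. As $F,w\ge0$, monotone convergence gives $\mf_0(u_*)\le\liminf\mg(u)$. Thus $u_*\in\mm$.
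\end{proof}

We fix $u_0\in\mm$ with $\|u-u_0\|_{L^1}=m$.

\subsubsection{The relative energy}

Fix $\rho\in(0,1)$ so that the closed $3\rho$-neighbourhood of $\mathcal K$ lies in $O$. By \eqref{twosided}, $W$ is bounded there. Fix a smooth $\chi:V\to[0,1]$, supported in $\{|z|<\rho\}$ and equal to $1$ on $\{|z|\le\rho/2\}$.

Let $H(t)=(1+t^2)^{p/2}-1$, and write $H(z)=H(|z|)$. This convex function is comparable to $t^2$ for $t\le1$ and to $t^p$ for $t\ge1$. For $\theta,\sigma\in[0,1]$ and $\lambda>0$,
\begin{gather}
C^{-1}\theta^{\max(p,2)}H(t)\le H(\theta t)\le C\theta^{\min(p,2)}H(t),\label{H1}\\
\sigma t\le\lambda H(t)+C_\lambda\sigma^2,\qquad H'(t')\,t\le\lambda H(t)+C_\lambda H(t').\label{H2}
\end{gather}

\begin{definition}
A \emph{ball} is a set $B_r=B(x_0,r)\cap\Omega$ with $r\le r_*$, where $r_*\le d_0/4$ is a small constant depending only on the data. It is either a \emph{boundary ball}, with $x_0\in\Gamma$, or an \emph{interior ball}, with $B(x_0,r)\subset U_{d_0}\setminus L$. We put $\ell=\eta/r$ in the first case and $\ell=0$ in the second.

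A \emph{reference map} is a map $v$ with $\|v-u_0\|_{C^2}\le\rho$, defined on the interior ball under consideration, or on a collar $U_t$ containing the region under consideration. It has \emph{residual} $\sigma$ on a set $B$ if
\[
|\mf_0'(v)\psi|\le\sigma\int_B|\nabla\psi|\qquad\text{for all }\psi\in W^{1,1}(B)\text{ vanishing on }\partial B\setminus\Gamma .
\]
It is a \emph{solution} if $\sigma=0$. The \emph{relative energy density} is
\[
E(u;v)=H(\nabla e)+H(e)+W(u)\one_{\{|e|>\rho\}},\qquad e=u-v .
\]
\end{definition}

Here $\mf_0'(v)$ and $\mf_0''(v)$ are the first and second variations. For two reference maps, the local boundedness of $W$ gives
\begin{equation}\label{change}
E(u;v')\le CE(u;v)+C|J(v-v')|^2 .
\end{equation}

\begin{lemma}[Comparison]\label{comp}
Let $v$ have residual $\sigma\le1$ on a Lipschitz set $B\subset U_{d_0}$. Let $u'\in W^{1,p}(\Omega)$ equal $u$ outside $B$, and put $e'=u'-v$. Then, with $C$ independent of $B$,
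\[
\int_BE(u;v)\le C\int_B\big(E(u';v)+H(e)+\sigma^2+\one_L\big)+C\int_{\Gamma\cap\partial B}\big(H(e)+H(e')+|e'|^q\one_{\{|e'|>\rho\}}\big).
\]
\end{lemma}

\begin{proof}
Define
\[
\mathcal R(u)=G(Ju)-F(Jv)-DF(Jv)Je,\qquad\mathcal R_\Gamma(u)=w_\e(u)-w_\e(v)-\partial_uw_\e(v)e .
\]
For any map $u$, with $E=E(u;v)$, we have
\begin{equation}\label{Rb}
\begin{gathered}
cE-CH(e)-C\one_L\le\mathcal R\le C(E+\one_L),\\
-CH(e)\le\mathcal R_\Gamma\le CH(e)+C|e|^q\one_{\{|e|>\rho\}} .
\end{gathered}
\end{equation}
Indeed, \eqref{twosided} gives $cE-CH(e)-C\le\mathcal R\le C(E+1)$. This proves the first line in $L$, where $|e|>\rho$, and where $|\nabla e|$ exceeds a large constant. At the remaining points $Ju$ stays in a compact set on which $F_{\xi\xi}\ge c$, and Taylor's formula gives $c|\nabla e|^2-C|e|^2\le\mathcal R\le C|Je|^2$. The second line follows from Taylor's formula if $|e|\le\rho$, and from Assumption \ref{A3} otherwise.

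With $\psi=e-e'$, the inequality $\mg(u)\le\mg(u')$ reads
\[
\int_B\big(\mathcal R(u)-\mathcal R(u')\big)+\int_{\Gamma\cap\partial B}\big(\mathcal R_\Gamma(u)-\mathcal R_\Gamma(u')\big)\le-\mf_0'(v)\psi-\int_\Gamma\partial_u(w_\e-w_h)(v)\psi .
\]
By Lemma \ref{surface} and \eqref{H2}, the right side is at most
$\lambda\int_B(E(u;v)+E(u';v))+C_\lambda\int_B(\sigma^2+\one_L)$.
Insert \eqref{Rb} and take $\lambda$ small.
\end{proof}

The map $u$ may leave the set where the energy is smooth. We therefore vary it only where it is close to $v$.

\begin{lemma}[Linearisation]\label{lin}
Let $\|\psi\|_{C^1(\overline B)}\le\rho$. Suppose either that $B$ is a ball and $\psi=0$ on $\partial B\setminus\Gamma$, or that $B=U_h\supset L$ and $e=0$ on $\partial B\setminus\Gamma$. Restrict all integrals to $B$ and $\Gamma\cap\partial B$, and put $v_t=v+t\psi$. Then, for $|t|\le1$,
\[
\Big|\frac{d}{dt}\mg\big(u+t\chi(e)\psi\big)-\mf_0'(v_t)\psi-\mf_0''(v_t)[e,\psi]\Big|\le C\|\psi\|_{C^1}\int_B\big(E(u;v)+\one_L\big).
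\]
\end{lemma}

\begin{proof}
The variation is supported in $\{|e|<\rho\}$, and its gradient is bounded by $C(1+|\nabla e|)|J\psi|$. By \eqref{DG} we may differentiate under the integral, and each of the three interior integrands is bounded by $C(1+E)|J\psi|$. This suffices in $L$, and also where $|e|\ge\rho/2$ or $|\nabla e|\ge1$, since there $E\ge c$. Elsewhere $G=F$ and $u+t\chi(e)\psi=v_t+e$, so Taylor's formula bounds their combination by $C|Je|^2|J\psi|$.

In the same way, the surface integrand of the derivative equals
\[
\partial_uw_\e(v_t)\psi+\partial_u^2w_\e(v_t)[e,\psi]+O\big(H(e)|\psi|\big).
\]
By \eqref{H2}, $\int_\Gamma H(e)|\psi|\le C\int_B|\nabla(H(e)|\psi|)|\le C\|\psi\|_{C^1}\int_BE$. By Lemma \ref{surface}, replacing $w_\e$ by $w_h$ costs at most $C\|\psi\|_{C^1}\int_{L\cap B}(1+|Je|)$. Finally, $|Je|\le C(1+E)$.
\end{proof}

\subsubsection{Estimates on balls}

For a ball $B_r$ we put
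\[
X=X(r;v)=\frac1r\fint_{B_r}|u-v|,\qquad Y=Y(r;v)=\fint_{B_r}E(u;v).
\]

\begin{lemma}[Caccioppoli inequality]\label{cacc}
Let $c_0=1/(8\sqrt N)$. For $\lambda>0$ and $A\ge1$ there are $\tau>0$ and $C_{\lambda,A}$ with the following property. If $v$ has residual $\sigma\le1$ on $B_r$, and $Y\le A$, $X\le1$, $rX\le\tau$, then
\[
Y(c_0r;v)\le\lambda Y+C_{\lambda,A}(X^2+\sigma^2+\ell).
\]
\end{lemma}

\begin{proof}
We may assume $\lambda\le1/A$. For $x\in B_r$ let
\[
T_x(z)=v(x_0)+z+\chi(z)\big(v(x)-v(x_0)\big).
\]
As $r_*$ is small, $|DT_x-\mathrm{Id}|\le\frac12$, so $T_x$ is a diffeomorphism of $V$ with $T_x(0)=v(x)$. Put $\widetilde W(z)=W(v(x_0)+z)\one_{\{|z|>\rho\}}$. For any map $z$, the density $E(T_x(z);v)$ is comparable to $H(\nabla z)+H(z)+\widetilde W(z)$. Indeed, the two agree where $|z|\le\rho/2$. Elsewhere both are bounded below, and the claim follows from the chain rule and the local boundedness of $W$.

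Let $z=T_x^{-1}(u)$. For a boundary ball, flatten $\Gamma$ and reflect $z$ evenly. In either case $z$ is then defined on a cube $\mathcal C$ of side $r/\sqrt N$, and $\frac12\mathcal C$ contains the image of $B_{c_0r}$. Poincar\'e's and Jensen's inequalities on subcubes of side about $\theta r$ give
\begin{equation}\label{ehr}
\fint_{\mathcal C}H(z/r)\le C\theta Y+C_\theta X^2\qquad(0<\theta<1).
\end{equation}
Apply Lemma \ref{luck} with $n$ large and $\tau$ small, and then \eqref{ehr}. We obtain a cube $\mathcal C'$ with $\frac12\mathcal C\subset\mathcal C'\Subset\mathcal C$, and a map $z'$ equal to $z$ outside $\mathcal C'$, such that
\[
I:=r^{-N}\int_{\mathcal C'}\big(H(\nabla z')+H(z'/r)+\widetilde W(z')\big)\le\lambda Y+C_\lambda X^2 .
\]
Since $r^pX^2\le(rX)^{\min(p,2)}$, we have $r^pI\le2$ after decreasing $\tau$.

Use $u'=T_x(z')$ in Lemma \ref{comp}, with $B$ the part of $\Omega$ corresponding to $\mathcal C'$. The $W^{1,1}$ trace inequality and \eqref{H2} give
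\[
\int_{\Gamma\cap\partial B}H(e)\le\lambda\int_BH(\nabla e)+C_\lambda\int_BH(e/r),\qquad\int_{\Gamma\cap\partial B}H(e')\le Cr^NI .
\]
The function $f=(|z'|-\rho/4)_+$ satisfies $\int_{\mathcal C'}(|\nabla f|^p+(f/r)^p)\le Cr^NI$. The $W^{1,p}$ trace inequality therefore gives
\[
\int_{\Gamma\cap\partial B}|e'|^q\one_{\{|e'|>\rho\}}\le C\int_{\Gamma\cap\partial B}f^q\le Cr^{N-1}(r^pI)^{q/p}\le Cr^NI .
\]
One more use of \eqref{ehr} proves the claim, with $C\lambda$ in place of $\lambda$.
\end{proof}

Take $A=1$ and $\lambda=\theta^{N+1}$, and use \eqref{change}. If $\theta\le c_0$, $X,Y,\sigma\le1$, and $r$ is small depending on $\theta$, then every reference map $v'$ satisfies
\begin{equation}\label{stepY}
Y(\theta r;v')\le C\theta Y+C_\theta(X^2+\sigma^2+\ell)+C\|v'-v\|_{C^1(B_r)}^2 .
\end{equation}

\begin{lemma}[Affine approximation]\label{affine}
Let $v$ have residual $\sigma$ on $B_r$, and put $Z=Y+\sigma+\ell$. There is an affine map $b$ such that $r^{-1}|b(x_0)|+|\nabla b|\le C(X+Z)$ and
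\[
X(\theta r;v+b)\le C\theta^{1/2}X+C\theta^{-N-1}Z\qquad(0<\theta\le\tfrac14).
\]
\end{lemma}

\begin{proof}
Let $\mathfrak a=\mf_0''(v)$. By minimality and Lemma \ref{lin} at $t=0$,
\begin{equation}\label{almost}
|\mathfrak a[e,\psi]|\le CZr^N\|\psi\|_{C^1}\qquad\text{for }\psi\in C_c^1(B(x_0,r)).
\end{equation}
We use no other property of $e$. Hence, by approximation in $W^{1,1}$, we may suppose that $e$ is smooth.

Let $D=B_r$ for an interior ball and $D=U_r$ for a boundary ball. Let $\mathcal H$ consist of the maps in $H^1(D)$ that vanish on $\partial D\setminus\Gamma$. They satisfy $\int_D|\psi|^2+r\int_{\Gamma\cap\partial D}|\psi|^2\le Cr^2\int_D|\nabla\psi|^2$. As $r_*$ is small,
\begin{equation}\label{coercive}
\mathfrak a[\psi,\psi]\ge c\int_D|\nabla\psi|^2\qquad\text{on }\mathcal H .
\end{equation}
Choose a cutoff $\zeta$ supported in $B(x_0,r)$, equal to $1$ on $B(x_0,r/2)$, with $|\nabla\zeta|\le C/r$. Let $z\in\mathcal H$ solve $\mathfrak a[z,\psi]=\mathfrak a[e,\zeta\psi]$ for all $\psi\in\mathcal H$.

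Given $g$ with $|g|\le\one_{B_r}$, let $\psi\in\mathcal H$ solve $\mathfrak a[\,\cdot\,,\psi]=\int g\cdot(\,\cdot\,)$. Then $\|\psi\|_{L^2}\le Cr^{2+N/2}$ by \eqref{coercive}. Local estimates at scale $r$ give $\psi\in C^1(\overline D)$ and $|\psi|+r|\nabla\psi|\le Cr^2$. By \eqref{almost}, $\int g\cdot z=\mathfrak a[e,\zeta\psi]\le CZr^{N+1}$. Thus $\fint_{B_r}|z|\le CrZ$.

The map $f=e-z$ solves the homogeneous system of $\mathfrak a$ in $B_{r/2}$, with its natural condition on $\Gamma$. Schauder estimates give, on $B_{r/4}$,
\[
r^{-1}|f|+|\nabla f|+r^{1/2}[\nabla f]_{1/2}\le Cr^{-1}\fint_{B_{r/2}}|f|\le C(X+Z).
\]
Take for $b$ the first order Taylor polynomial of $f$ at $x_0$.
\end{proof}

\subsection{Proof of the error estimate}

\subsubsection{Iteration}

\begin{proposition}\label{interior}
There are $\tau_1,\alpha>0$ with the following property. If $B_r$ is an interior ball, $\|v-u_0\|_{C^2}\le\rho/2$ and $X+Y+r\le\tau_1$, then on $B_{r/2}$ we have $|u-u_0|\le\rho$ and $|\nabla u|+r^\alpha[\nabla u]_\alpha\le C$.
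\end{proposition}

\begin{proof}
Centre all balls at a point of $B_{r/2}$, and put $r_k=\theta^kr/2$. Start from $v_0=v$, and let $v_{k+1}=v_k+b_k$, with $b_k$ given by Lemma \ref{affine}. Integration by parts and Poincar\'e's inequality show that any reference map has residual $Cr_k$ on $B_{r_k}$. Write $X_k=X(r_k;v_k)$ and $Y_k=Y(r_k;v_k)$. Lemma \ref{affine} and \eqref{stepY} give
\[
X_{k+1}\le C\theta^{1/2}X_k+C_\theta(Y_k+r_k),\qquad Y_{k+1}\le C\theta Y_k+C_\theta(X_k+Y_k+r_k)^2 .
\]
Fix $\theta\le c_0$ with $C\theta^{1/2}\le\frac14$, and put $S_k=X_k+4C_\theta Y_k$. Then $S_{k+1}\le\frac34S_k+Cr_k$ as long as $S_k+r_k$ is small. By induction,
\[
\sum_{j\le k}\|b_j\|_{C^1(B_{r_j})}\le C\sum_{j\le k}(S_j+r_j)\le C\tau_1 .
\]
For small $\tau_1$, therefore, all $v_k$ are reference maps and the iteration never stops. It gives $X_k\le C(r_k/r)^\alpha$ for some $\alpha>0$. Campanato's characterisation of $C^{1,\alpha}$ \cite{Gi}, applied to $u-v$, completes the proof.
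\end{proof}

\begin{proposition}\label{boundary}
Fix $h\le r_*$. Let $v$ be a solution on $U_h$ with $\|v-u_0\|_{C^2}\le\rho/4$ and
\begin{equation}\label{start}
\int_{U_h}\big(|u-v|+E(u;v)\big)\le C\eta .
\end{equation}
There are constants $r_0\le\min\{h,\tau_1,\frac12\}$ and $C_1$ such that, for each boundary ball with $C_1\eta\le r\le r_0$, some $a\in V$ satisfies
\[
X(r;v+a)+Y(r;v+a)\le C\eta/r,\qquad|a|\le C\eta\log(1/r).
\]
\end{proposition}

\begin{proof}
For a small constant $a$, the map $v+a$ has residual $C|a|$. Put $r_k=\theta^kr_0$, $a_0=0$ and $a_{k+1}=a_k+b_k(x_0)$, where $b_k$ is given by Lemma \ref{affine} for $v+a_k$ on $B_{r_k}$. Let $X_k,Y_k$ be the quantities belonging to $r_k$ and $v+a_k$, and put $Z_k=Y_k+|a_k|+\eta/r_k$. Discarding the slope of $b_k$ increases $X$ by at most $|\nabla b_k|$. Hence, with $\Lambda=C\theta^{-N-1}$,
\begin{align*}
X_{k+1}&\le CX_k+\Lambda Z_k,\qquad|a_{k+1}-a_k|\le Cr_k(X_k+Z_k),\\
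Y_{k+1}&\le C\theta Y_k+C_\theta\big((X_k+Z_k)^2+\eta/r_k\big),
\end{align*}
provided $r_0$ and $X_k+Z_k$ are small. For $S_k=X_k+\Lambda(Y_k+|a_k|)$ this gives
\[
S_{k+1}\le C_0S_k+C_\theta\big(r_kS_k+S_k^2+\eta/r_k\big),
\]
with $C_0$ independent of $\theta$. Fix $\theta\le c_0$ with $\theta(C_0+1)\le\frac12$, and then fix $r_0$ small. There is $\tau_2>0$ such that
\[
r_{k+1}S_{k+1}\le\tfrac12r_kS_k+C\eta\qquad\text{whenever }S_k+\eta/r_k\le\tau_2 .
\]
By \eqref{start}, $r_0S_0\le C\eta$. By induction, $r_kS_k\le C'\eta$ as long as $r_k\ge C_1\eta$, where $C_1=(C'+1)/\tau_2$. Then also $|a_{k+1}-a_k|\le C\eta$, so $|a_k|\le Ck\eta$. For $r_{k+1}<r\le r_k$ take $a=a_k$.
\end{proof}

\subsubsection{Proof of Theorems \ref{shadow} and \ref{rate}}

\begin{proof}[Proof of Theorem \ref{shadow}]
\emph{Step 1: regularity at a fixed distance from the wall.} Fix $t>0$, and cover a neighbourhood of $\Omega\cap\{t\le d\le2r_*\}$ by interior balls of a small fixed radius. On them $u_0$ is a solution. By Lemma \ref{qual}, $Y(\cdot\,;u_0)$ is bounded and $X(\cdot\,;u_0)\le C_tm\to0$. Lemma \ref{cacc}, in which $\lambda$ is arbitrary, shows that $Y\to0$ on the smaller concentric balls. Thus Proposition \ref{interior} applies for small $\e$.

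So $u$ is a $C^{1,\alpha}$ solution of the Euler-Lagrange system there, and is bounded in $C^3$. The difference $u-u_0$ solves a homogeneous linear elliptic system, whence
\begin{equation}\label{inner}
\|u-u_0\|_{C^{2,1/2}(\{t\le d\le2r_*\})}\le C_tm .
\end{equation}

\emph{Step 2: replacement in a collar.} Let $h\le r_*$ be a small constant, $U=U_h$ and $\Sigma=\partial U\setminus\Gamma$. Consider the Euler-Lagrange system of $\mf_0$ in $U$, with its natural condition on $\Gamma$ and Dirichlet data on $\Sigma$. By \eqref{coercive} and Schauder theory, its linearisation at $u_0$ is invertible on $C^{2,1/2}(\overline U)$, uniformly in $u_0$. The inverse function theorem and \eqref{inner} give a solution $v$ with
\begin{equation}\label{v}
v=u\ \text{ on }\Sigma,\qquad\|v-u_0\|_{C^2(\overline U)}\le C_hm .
\end{equation}
Define $\tilde u=v$ in $U$ and $\tilde u=u$ in $\Omega\setminus U$. Put $e=u-v$ and $E=E(u;v)$.

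Since $e=0$ on $\Sigma$, Jensen's inequality on normal segments and \eqref{H1} give
\[
\int_UH(e)+\int_\Gamma H(e)\le Ch^{\min(p,2)-1}\int_UH(\nabla e).
\]
Apply Lemma \ref{comp} with $u'=\tilde u$, and fix $h$ so small that these terms can be absorbed. We obtain
\begin{equation}\label{energy}
\int_UE+\int_\Gamma H(e)\le C\eta .
\end{equation}
Next, for $|g|\le1$, solve $\mf_0''(v)[\,\cdot\,,\psi]=\int_Ug\cdot(\,\cdot\,)$ among maps vanishing on $\Sigma$. Then $\|\psi\|_{C^1}\le C$, so $e$ is an admissible test map. Minimality, Lemma \ref{lin} and \eqref{energy} give $\int_Ug\cdot e\le C\eta$. This proves \eqref{start}.

\emph{Step 3: proof of \eqref{S1} and \eqref{S3}.} Let $t=d(x)\in[C_2\eta,r_0/2]$, with $C_2$ large. Take $a$ from Proposition \ref{boundary} for the ball of radius $2t$ centred at $P_\Gamma x$. Then Proposition \ref{interior} applies to $v+a$ on $B(x,t/2)$. On $B(x,t/4)$ we have
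\[
\int\mathbb A[Je,J\psi]=0\quad\text{for all test maps }\psi,\qquad\mathbb A=\int_0^1D^2F(Jv+\theta Je)\,d\theta ,
\]
where $|\mathbb A|+t^\alpha[\mathbb A]_\alpha\le C$. Schauder estimates for $e-a$ give
\[
|\nabla e(x)|+t^{-1}|e(x)-a|\le Ct^{-1}\fint_{B(x,t/4)}|e-a|+C|a|\le C\eta/t .
\]
By Step 1, the same system has Lipschitz coefficients on $\{r_0/4<d<h\}$. Since $e=0$ on $\Sigma$, it gives $|Je|\le C\|e\|_{L^1(U)}\le C\eta$ for $r_0/2\le d\le h$. As $u_\e=u$ outside $L$, this proves \eqref{S3}.

Cover $U_{C_2\eta}$ by $O(\eta^{1-N})$ boundary balls of radius $2C_2\eta$. On each of them, Proposition \ref{boundary} gives $\fint|\nabla e|^p\le C$ and $\fint|e|\le C\eta|\log\eta|$. By Sobolev's inequality,
\[
\|e\|_{L^s(U_{C_2\eta})}\le C\eta^{1+1/s}|\log\eta| .
\]
Since $\log d\in L^s$, it follows that $\|e\|_{L^s(U)}\le C\eta$. On $U\cap\Omega_\e$ we have $u_\e-\tilde u=e\circ\Phi_\e^{-1}+O(\eta)$, and \eqref{S1} follows.

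\emph{Step 4: exchange of interiors.} Put $\psi=u_0-v$, and define
\[
u^*=u+\chi(e)\psi\ \text{ in }U,\qquad u^*=u_0\ \text{ in }\Omega\setminus U .
\]
The two pieces agree on $\Sigma$. A subscript $U$ will denote the part of an energy carried by $U\cup\Gamma$. Both $v$ and $u_0$ are solutions, and $e=0$ on $\Sigma$, so
\[
\int_0^1\mf_{0,U}''(v+t\psi)[e,\psi]\,dt=\mf_{0,U}'(u_0)e-\mf_{0,U}'(v)e=0 .
\]
Integrate Lemma \ref{lin} over $t\in[0,1]$, and use \eqref{v} and \eqref{energy}. This gives
\[
\mg_U(u^*)-\mg_U(u)\le\mf_{0,U}(u_0)-\mf_{0,U}(v)+Cm\eta .
\]
Outside $U$ we have $G=F$, $u^*=u_0$ and $u=\tilde u$. Therefore
\[
0\le\mg(u^*)-\mg(u)\le\mf_0(u_0)-\mf_0(\tilde u)+Cm\eta .
\]
Since $m\le\dist_{L^1}(\tilde u,\mm)+C\eta$ by \eqref{start}, this is \eqref{S2}.

Finally, \eqref{Rb}, \eqref{energy} and Lemma \ref{surface} give
\[
\mg(u)-\mf_0(\tilde u)=\int_U\mathcal R(u)+\int_\Gamma\Big(\mathcal R_\Gamma(u)+(w_\e-w_h)(v)+\partial_u(w_\e-w_h)(v)e\Big)\ge-C\eta .
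\]
Together with Lemma \ref{qual}, this proves the estimate for the minima.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rate}]
Let $\delta=\dist_{L^s}(\tilde u,\mm)$. The right side of \eqref{S2} tends to zero, so \eqref{growth} gives $\delta^\kappa\le C\eta(\eta+\delta)$. Hence either $\delta\le\eta$ or $\delta^{\kappa-1}\le C\eta$. Now use \eqref{S1}.
\end{proof}

\section{Applications to liquid crystal models}\label{apps}

We prove Theorem \ref{lc}. Adding constants to $F$ and $w$ does not change minimisers, so we take both to be non-negative.

\subsection{Landau-de Gennes}

Assumptions \ref{A2} and \ref{A3} hold with $p=2$, $q=4$ and $O=V$. The three terms of $\mf_0$ are weakly lower semicontinuous. Along a weakly convergent minimising sequence the elastic term therefore converges, and the convergence is strong in $H^1$. In particular, $\mm$ is compact in $H^1$.

For Assumption \ref{A4} we follow Brezis and Kato \cite{BK}. Let $N=3$. The Euler-Lagrange equations form a linear conormal problem with bounded data, an interior potential of size $1+|Q|^4$, and a boundary potential of size $1+|Q|^2$. Uniformly on $\mm$, these potentials split into bounded parts and parts that are small in $L^{3/2}(\Omega)$ and $L^2(\Gamma)$. The latter are small operators from $W^{1,t}$ to $(W^{1,t'})^*$ for $2\le t<3$. Hence $\mm$ is bounded in $W^{1,t}$ for all $t<3$, and so in $L^t(\Omega)$ and $L^t(\Gamma)$ for all finite $t$. For $N=2$ the last conclusion is immediate. Linear estimates now bound $\mm$ in every $W^{1,t}$, and then in $C^3(\overline\Omega)$.

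For \eqref{growth} we use the reduction to finite dimensions of Simon \cite{Si}. The functional $\mf_0$ is a continuous polynomial on $H^1$. Its Hessian at $Q_0\in\mm$ is non-negative, and is a compact perturbation of a coercive form. So its kernel $\mathcal N$ is finite dimensional, and it is coercive on $\mathcal N^\perp$. For small $z\in\mathcal N$, the implicit function theorem gives an analytic $y(z)\in\mathcal N^\perp$ such that, for small $y\in\mathcal N^\perp$,
\[
\mf_0(Q_0+z+y)-\min\mf_0\ge f(z)+c\|y-y(z)\|_{H^1}^2 ,
\]
where $f(z)=\mf_0(Q_0+z+y(z))-\min\mf_0\ge0$ is analytic. \L{}ojasiewicz's inequality \cite{BM} states that $f(z)\ge c\dist(z,f^{-1}(0))^\kappa$ near $0$, for some $\kappa\ge2$. This proves \eqref{growth} near $Q_0$, even for the $H^1$ distance. Compactness of minimising sequences extends it to all of $H^1$. Under the manifold hypothesis $f$ vanishes identically, and $\kappa=2$. Theorem \ref{rate} now gives the first part of Theorem \ref{lc}.

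\subsection{Oseen-Frank}

We first remove the constraint. On the shell $\mathcal T=\{\frac12\le|u|\le\frac32\}$ put $\Pi u=u/|u|$ and
\[
\widetilde F(\xi,u,x)=F(D\Pi(u)\xi,\Pi u,x)+|\xi-D\Pi(u)\xi|^2+|u-\Pi u|^2,\qquad\widetilde w=w(x,\nu,\Pi u).
\]
Outside $\mathcal T$ set $\widetilde F=\infty$, and cut $\widetilde w$ off smoothly. Assumptions \ref{A2} and \ref{A3} hold, with $O$ the interior of $\mathcal T$, and with $W=3$ on $\mathcal T$ and $W=\infty$ elsewhere. For $\e\ge0$, the new energy of a $\mathcal T$-valued map is
\[
\mf_\e(\Pi u)+\|u-\Pi u\|_{H^1}^2 .
\]
It has the same minimisers as the constrained energy, and it inherits \eqref{growth}. The second part of Theorem \ref{lc} thus follows from the next result.

\begin{proposition}\label{OF}
The Oseen-Frank model satisfies Assumption \ref{A4}.
\end{proposition}

For equal constants, boundary regularity under weak anchoring is due to Contreras, Lamy and Rodiac \cite{CLR}. For unequal constants, small energy estimates appear in \cite{CL}, and boundary defects under strong anchoring were excluded by Dai, Fu, Wang and Wang \cite{DFWW}, who also study a blow-up with constant trace. Step 1 below uses inward translations in the manner of Savar\'e \cite{Sa}. We need two results of Hardt, Kinderlehrer and Lin \cite{HKL,HKL2}.
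\begin{itemize}
\item[(a)] A minimiser of $\int F_2$ for its own boundary values is analytic in the interior, outside a closed $\mathcal H^1$-null set.
\item[(b)] If $z\in H^1(B,\R^3)$ and $|z|\le1$, there is $z^*\in H^1(B,\mathbb S^2)$, equal to $z$ where $|z|=1$, with $\int_{\{|z|<1\}}|\nabla z^*|^2\le C\int_{\{|z|<1\}}|\nabla z|^2$. (One projects radially from a centre in $B(0,\frac12)$ chosen by averaging.)
\end{itemize}

\begin{proof}
Let $n\in\mm$. For $x\in\overline\Omega$ put $B_r=B(x,r)\cap\Omega$ and $I(x,r)=r^{-1}\int_{B_r}|\nabla n|^2$.

\emph{Step 1.} Compare $n$ with $n\circ(\mathrm{id}+t\xi)$, where $\xi$ is a smooth field equal to $\nabla d$ near $\Gamma$ in $\Omega$. The interior energy of this competitor is at most $\int_{\Omega\setminus U_t}F+Ct$. Its surface energy exceeds that of $n$ by at most $C\int_{U_t}|\nabla n|$. Minimality and coercivity give
\[
\int_{U_t}|\nabla n|^2\le Ct .
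\]
Hence $I(x,r)\le C$ for $x\in\Gamma$. Also, the maps $n(\cdot-t\nu)$ are bounded in $H^1(\Gamma)$ along a sequence $t\to0$, so $n|_\Gamma\in H^1(\Gamma)$.

\emph{Step 2.} Let $\bar n$ be the mean of $n$ on $B_r$, and let $\zeta$ be a cutoff between $B_t$ and $B_{t'}$, where $r/2\le t<t'\le r$. Compare $n$ with $z^*$, for $z=n+\zeta(\bar n-n)$. The surface energies differ by at most $C\int|\nabla(n-z^*)|$, so
\[
\int_{B_t}|\nabla n|^2\le C\int_{B_{t'}\setminus B_t}|\nabla n|^2+\frac{C}{(t'-t)^2}\int_{B_r}|n-\bar n|^2+Cr^3 .
\]
Filling the hole and iterating in $t$ \cite{Gi} gives
\begin{equation}\label{OFcacc}
I(x,r/2)\le C\fint_{B_r}|n-\bar n|^2+Cr^2 .
\end{equation}

\emph{Step 3: $I(x,r)\to0$ as $r\to0$, for every $x\in\Gamma$.} Flatten $\Gamma$ and rescale around $x$ by factors $r_j\to0$. By Step 1, a subsequence of the rescaled maps $n_j$ converges to some $n_\infty$ on a half-space, weakly in $H^1$ on bounded sets. The Dirichlet integral of the trace is scale invariant, and $\int_{\Gamma\cap B(x,r)}|\nabla_\Gamma n|^2\to0$. So $n_\infty$ has constant trace.

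We claim that $n_\infty$ minimises $\int F_2$ with free values on the plane. Let $n'$ agree with $n_\infty$ outside a half-ball, and let $\lambda>0$. Along a subsequence, there is a surrounding half-annulus on which $\int(|\nabla n_j|^2+|\nabla n_\infty|^2)\le\lambda$. Interpolate linearly there between $n'$ and $n_j$, and apply (b). This costs $C\lambda+o(1)$. The rescaled surface, curvature and lower order terms are $O(r_j)$. Minimality of $n_j$ and lower semicontinuity prove the claim as $\lambda\to0$.

Extend $n_\infty$ by its constant trace to all of $\R^3$. Since $F_2\ge0$, the extension minimises $\int F_2$ in every ball. By (a) it is analytic on a connected open set of full measure. Being constant on a half-space, it is constant. Now \eqref{OFcacc} proves the assertion of this step.

\emph{Step 4.} Put $I^*=\max\{I,r^{3/2}\}$. We claim that there are $\theta,\tau>0$ such that, for $n\in\mm$ and $x\in\overline\Omega$,
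\begin{equation}\label{decay}
I^*(x,r)\le\tau\quad\Longrightarrow\quad I^*(x,\theta r)\le\theta^{3/2}I^*(x,r).
\end{equation}
The Euler-Lagrange equation for $\widetilde F$ has the form
\begin{equation}\label{EL}
\int_\Omega\big(\mathbb A(n)\nabla n+\mathbb B(n)\big)\cdot\nabla\psi+\int_\Omega f\cdot\psi+\int_\Gamma\partial_u\widetilde w_h(x,n)\cdot\psi=0,
\end{equation}
with $\mathbb A,\mathbb B$ smooth, $\mathbb A$ positive definite, and $|f|\le C(1+|\nabla n|^2)$.

Suppose that for a given $\theta$ the implication \eqref{decay} fails along a sequence with $\lambda_j^2=I^*(x_j,r_j)\to0$. The maps $(n_j(x_j+r_j\,\cdot)-\bar n_j)/\lambda_j$ are bounded in $H^1$. After rescaling, the lower order terms of \eqref{EL} are $O(\lambda_j+r_j/\lambda_j)=o(1)$. So a limit $z$ solves a constant coefficient elliptic system in the unit ball, or in its intersection with a half-space, with zero conormal data. Its mean square oscillation on $B_{2\theta}$ is at most $C\theta^2$. By \eqref{OFcacc} and strong $L^2$ convergence, $I(x_j,\theta r_j)\le(C\theta^2+o(1))\lambda_j^2$. This is a contradiction if $\theta$ is small.

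\emph{Step 5.} The set $\mm$ is compact in $H^1$, because weak convergence and convergence of the energies imply strong convergence. By Step 3, \eqref{decay} and compactness of $\Gamma\times\mm$, we have $I(x,r)\le Cr^{3/2}$ in a collar, uniformly on $\mm$. There $n$ is bounded in $C^{3/4}$ by Morrey's lemma, and $\int_{B_r}|f|\le Cr^{5/2}$. Taking the gradient of a Newtonian potential, we can write $f$ locally as the divergence of a $C^{1/2}$ field. Then \eqref{EL} is a linear conormal problem with H\"older coefficients and data. Schauder estimates give a $C^{1,1/2}$ bound, and then bounds on all derivatives, in a smaller collar.
\end{proof}

Condition \eqref{growth} is compatible with defects. Any $n_0\in\mm$, singular or not, becomes the unique minimiser, with $\kappa=2$, once an arbitrarily weak aligning term $\lambda|n-n_0(x)|^2$ is added to $F$.

\section{Optimality in periodic media}\label{sharp}

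Let $\Omega=\mathbb T\times(0,R)$, with $\mathbb T=\R/2\pi\mathbb Z$ and coordinates $(x,y)$, and let $1/\e\in\mathbb N$.

\subsection{The rate $\e$}

In the model of \cite{CTZ} the lower wall is $y=\e\varphi(x/\e)$, with $\varphi\ge0$, and
\[
\mf_\e(Q)=\int_{\Omega_\e}\big(|\nabla Q|^2+c|Q|^2\big)+\beta\int_{\partial\Omega_\e}|Q-Q^\nu|^2,\qquad Q^\nu=\nu\otimes\nu-\tfrac12\mathrm{Id},
\]
where $c,\beta>0$ and $\nu$ is the outer normal.

\begin{proposition}
For all $\varphi$ in a $W^{1,\infty}$-neighbourhood of the constant $1$, the quantity $\e^{-1}\|Q_\e-Q_0\|_{L^2(\Omega_\e)}$ has a positive limit.
\end{proposition}

\begin{proof}
We use the classical boundary layer expansion \cite{FHL}. On $\mathcal Y=\{y>\varphi(x)\}\subset\mathbb T\times\R$, write $\langle f\rangle=\frac1{2\pi}\int_{\partial\mathcal Y}f\,dS$. The limit $Q_0$ depends only on $y$. Its Robin condition says that
\[
g=-\nu_2Q_0'(0)-\beta\big(Q_0(0)-Q^\nu\big)
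\]
satisfies $\langle g\rangle=0$. So there is a bounded, exponentially decaying harmonic function $\Xi$ on $\mathcal Y$ with $\partial_\nu\Xi=g$. Let $Q_1(y)$ solve $Q_1''=cQ_1$, with $Q_1'(R)+\beta Q_1(R)=0$ and
\[
-Q_1'(0)+\beta\langle1\rangle Q_1(0)=B_\varphi:=-\big\langle\varphi\,\big(c\nu_2Q_0(0)+\beta Q_0'(0)\big)+\beta\Xi\big\rangle .
\]
Insert $Q_0+\e Q_1+\e\Xi(\cdot/\e)$ into the equations for $Q_\e$. The interior error is $O(\e^{3/2})$ in $L^2$, and the error on the upper wall is exponentially small. On the lower wall the error is $\e k(x/\e)+O(\e^2)$, where $k$ is bounded and $\langle k\rangle=0$ by the choice of $Q_1$. The argument of Example \ref{periodic} and Lemma \ref{surface} bounds it by $C\e^{3/2}$ in the dual of $H^1(\Omega_\e)$. Coercivity gives
\[
\|Q_\e-Q_0-\e Q_1\|_{L^2(\Omega_\e)}\le C\e^{3/2}.
\]
For $\varphi=1$ we have $\Xi=0$, and $Q_0$ is a positive multiple of $\cosh(\sqrt c\,(y-R/2))Q^\nu$. Hence $B_1=cQ_0(0)-\beta Q_0'(0)\ne0$. By continuity, $B_\varphi\ne0$ and $Q_1\ne0$ for nearby profiles.
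\end{proof}

\subsection{Degenerate minimisers}

\begin{proposition}
For each even $\kappa\ge2$ there is a problem satisfying the hypotheses of Theorem \ref{rate}, with $p=s=2$, whose error is at least $c\,\eta_\e^{1/(\kappa-1)}$.
\end{proposition}

\begin{proof}
Take $V=\R$, $F=|\nabla u|^2+u^\kappa$ and $w=1+(2\nu_2^2-1)\sin u$. Let both walls be inward sawteeth of period $2\pi\e$ and slopes $\pm(1+t)$, where $\e\le t=t_\e\to0$. Then $w_h=\sqrt2$, $\mm=\{0\}$, \eqref{growth} holds, and $\eta_\e\le Ct$.

On $\Gamma_\e$, the quantity $1-2\nu_2^2$ is a positive constant comparable to $t$. Compare $u_\e$ with a small constant multiple of $t^{1/(\kappa-1)}$, and use the trace inequality. For any $\lambda>0$ this gives
\[
\|\nabla u_\e\|_{L^2}^2+ct^{\kappa/(\kappa-1)}\le Ct\int_{\Gamma_\e}|u_\e|\le\|\nabla u_\e\|_{L^2}^2+\lambda t^2+C_\lambda t\|u_\e\|_{L^2}.
\]
Taking $\lambda=c/2$ yields $\|u_\e\|_{L^2}\ge c't^{1/(\kappa-1)}$.
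\end{proof}

Since $t_\e$ may tend to zero arbitrarily slowly, this example also shows that $\eta_\e$ cannot be replaced by $\e$ for general walls.

\subsection{The uniform norm}

\begin{proposition}
There is a strictly convex quadratic problem with $\eta_\e=O(\e)$ and $\e^{-1}\|u_\e-u_0\|_{L^\infty}\to\infty$.
\end{proposition}

\begin{proof}
Take $F=|\nabla u|^2+(u-2\sin x)^2$ and $w=0$, so that $u_0=\sin x$. Let the lower wall be $y=\e\zeta_\e(x)$, where $\zeta_\e$ equals $1$ on $[\e,\pi]$, equals $0$ on $[\pi+\e,2\pi]$, and is linear on the two remaining intervals. As $W^{1,1}(\mathbb T)\subset L^\infty$, we have $\eta_\e=O(\e)$. The error $e=u_\e-u_0$ satisfies
\[
\int_{\Omega_\e}(\nabla e\cdot\nabla\psi+e\psi)=-\e\int_{\mathbb T}\zeta_\e'(x)\cos x\;\psi(x,\e\zeta_\e(x))\,dx .
\]
The trace embedding into $L^4(\Gamma_\e)$ gives $\|e\|_{H^1}\le C\e^{3/4}$. If $\psi$ is smooth and $\partial_y\psi=0$ on $\Gamma$, then $\|\partial_{\nu_\e}\psi\|_{L^{4/3}(\Gamma_\e)}\le C\e^{3/4}$. Hence
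\[
\int_{\Omega_\e}e\,(1-\Delta)\psi=-\e\big(\psi(0,0)+\psi(\pi,0)\big)+O(\e^{3/2}).
\]
By Theorem \ref{rate}, $-e/\e$ is bounded in $L^2$. It therefore converges weakly to the sum of the Neumann functions of $1-\Delta$ with poles at $(0,0)$ and $(\pi,0)$. This sum is logarithmically unbounded.
\end{proof}

\section{Concluding remarks}

The effective surface energy of \cite{CTZ} predicts stable ground states of nonlinear nematic models with an error of the order of the rugosity, and in general no better.

Our hypotheses are stronger than those needed for $\Gamma$-convergence: we require smoothness of $\Gamma$ and $w_h$, and smoothness and ellipticity of $F$ near the wall. For singular bulk potentials, and for general energies outside Section \ref{apps}, Assumption \ref{A4} remains a hypothesis. We also do not know whether \eqref{growth} always holds, for some $\kappa$, for Oseen-Frank minimisers with defects. Theorem \ref{shadow} applies to them in any case.

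\appendix
\section{An interpolation lemma}

This is the construction of Luckhaus \cite{Lu}, written so as to keep track of an arbitrary potential.

\begin{lemma}\label{luck}
Let $\widetilde W:V\to[0,\infty]$ be Borel and vanish on $\{|z|\le\rho\}$. Let $n\ge2$ be an integer, $0<t\le1$ and $\mathcal C=(-4nt,4nt)^N$. Put $\mathfrak e(z)=H(\nabla z)+H(z/t)+\widetilde W(z)$. For each $A$ there is $\tau>0$, independent of $t$ and $\widetilde W$, with the following property. If $\fint_{\mathcal C}|\nabla z|^p\le A$ and $\fint_{\mathcal C}|z|\le\tau$, there are a cube $\mathcal C'$ with $\frac12\mathcal C\subset\mathcal C'\Subset\mathcal C$, and $z'\in W^{1,p}(\mathcal C)$ equal to $z$ outside $\mathcal C'$, such that
\[
\int_{\mathcal C'}\mathfrak e(z')\le\frac{C(N,p)}{n}\int_{\mathcal C}\mathfrak e(z).
\]
\end{lemma}

\begin{proof}
For $y\in(0,t)^N$ and an integer $2n<j\le3n$, let $\mathcal C'=y+(-jt,jt)^N$. Let $\mathcal S_k$ be the union of the $k$-dimensional faces of the grid $y+t\mathbb Z^N$ that lie in $\partial\mathcal C'$. For almost every $y$, the restrictions of $z$ to all faces are in $W^{1,p}$ and have compatible traces. By averaging over $y$ and $j$, we can arrange in addition that
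\begin{equation}\label{slice}
t^{N-k}\int_{\mathcal S_k}f\,d\mathcal H^k\le\frac Cn\int_{\mathcal C}f\qquad\text{for }0\le k<N,\quad f\in\{\mathfrak e(z),|\nabla z|^p,|z|\}.
\end{equation}
On a face of dimension $k<p$, the space $W^{1,p}$ embeds compactly in $C^0$. So \eqref{slice} gives $|z|\le\rho$ on $\mathcal S_k$ for $k<p$, provided $\tau$ is small depending on $n$ and $A$.

Set $z'=z$ on $\partial\mathcal C'$, and $z'=0$ on $y+[-(j-1)t,(j-1)t]^N$. We define $z'$ on each remaining face $\omega\subset\overline{\mathcal C'}$ by induction on its dimension $k\ge1$.
\begin{itemize}
\item If $k\le\lceil p\rceil$, extend from $\partial\omega$ homogeneously of degree one about the centre. Since $k-1<p$, the bound $|z'|\le\rho$ persists, and $\widetilde W(z')=0$.
\item If $k>\lceil p\rceil$, extend homogeneously of degree zero. No new values are created. The gradient gains a factor $Ct/|x|$, with $x$ measured from the centre. By \eqref{H1} its effect is integrable, because $k>\max(p,2)$.
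\end{itemize}
In both cases $\int_\omega\mathfrak e(z')\le Ct\int_{\partial\omega}\mathfrak e(z')$, where gradients are tangential. Summing over the faces gives
\[
\int_{\mathcal C'}\mathfrak e(z')\le C\sum_{k<N}t^{N-k}\int_{\mathcal S_k}\mathfrak e(z),
\]
and \eqref{slice} completes the proof.
\end{proof}

\end{document}
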